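\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem*{thmx}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ctx}[thm]{Context}
\newtheorem{assn}[thm]{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\bK}{\mathbf K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{Semigenericity and Modular Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a finite relational language, not necessarily symmetric, and let $G_n$ be the random $L$-structure in which $R$ has edge probability $\gamma_Rn^{-\alpha_R}<1$, with $\gamma_R>0$ and $\alpha_R\ge0$. Let $\bK_\alpha$ be the class of finite structures of hereditarily nonnegative predimension. The \emph{residue expansions} of $G_n$ colour each tuple with its numbers of connected strong extensions, taken modulo a fixed integer.

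\begin{thmx}
$G_n$ obeys the first order $0$-$1$ law if and only if no nonempty member of $\bK_\alpha$ has predimension $0$. In that case the almost sure theory of each residue expansion is the theory of the generic coloured structure, which is simple and nearly model complete. Moreover, if $M$ is a prime power, the probability of any sentence with quantifiers counting modulo $M$ converges, along each residue class of $n$ modulo $M$, to a number of the form $a/M^t$.
\end{thmx}

For $G(n,n^{-\alpha})$ with $\alpha$ irrational this answers a question of Kolaitis and Kopparty.
\end{abstract}

Shelah and Spencer \cite{SS} proved the first order $0$-$1$ law for $G(n,n^{-\alpha})$ with $\alpha\in(0,1)$ irrational, and showed that for rational $\alpha\in(0,1)$ even convergence fails. Baldwin and Shelah \cite{BS} treated finitely many symmetric relations whose exponents lie in $(0,1]$ and are, together with $1$, linearly independent over $\mathbb Q$. They identified the almost sure theory with the stable theory $T_\alpha$ of the generic structure of Baldwin and Shi \cite{BShi}, and proved it nearly model complete. Simpler axioms and finer quantifier elimination for $T_\alpha$ were found by Laskowski \cite{Las} and freed from the independence hypothesis in \cite{IKT,Gun}. For a single symmetric relation, the exponents giving a $0$-$1$ law were determined by Matushkin \cite{Mat} and by Saldanha and Telles \cite{ST}. Recently Benedikt and Zhukovskii \cite{BZ} extended the Shelah--Spencer law to a real valued logic, whose terms are concentrated and so do not detect residues.

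A separate line of work concerns exact counting. Kolaitis and Kopparty \cite{KK} added to first order logic the quantifiers that count modulo a prime $q$. For constant $p$ they proved a \emph{modular convergence law}: the probability of a sentence in $G(n,p)$ converges on each residue class of $n$ modulo $q$. They asked what happens in the sparse case. DeMarco, Kahn and Redlich \cite{DKR} proved that the unrooted subgraph counts of a sparse random graph are equidistributed modulo $q$. They left open the remaining step, the elimination of quantifiers \cite[Section 3]{DKR}.

We carry out that step by strengthening the theorem of Baldwin and Shelah. The random structure remains semigeneric after we name the residues of its rooted extension counts, and these residues behave as free colours which have no effect on the predimension. The modular convergence law follows. We also remove the restrictions on symmetry and on the size of the exponents, and we replace linear independence by a necessary and sufficient condition. The full statement, Theorem~\ref{main}, allows probabilities $n^{-\alpha_R+o(1)}$ and sentences involving several primes. It does not allow counting quantifiers for different primes to be nested.

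Section 1 is model theoretic and adapts the method of \cite{BS} to coloured structures. Section 2 is deterministic; it eliminates counting quantifiers from any finite structure whose residues are sufficiently semigeneric. Section 3 shows that random structures have this property and that the hypotheses are sharp.

\section{Coloured generics}

The arguments for near model completeness below follow \cite{BS}, with the iterated closure of \cite{Sp}. Simplicity is an instance of the phenomenon found by Chatzidakis and Pillay \cite{CP} for generic predicates. We give proofs because we need arbitrary weights and symmetries.

\begin{nota}
Fix a finite relational language $L$. Each $R\in L$ has an arity $k_R\ge1$, a group $\Gamma_R$ of permutations of its coordinates, and a real weight $\alpha_R\ge0$. A \emph{place} for $R$ in a set is a $\Gamma_R$-orbit of $k_R$-tuples of distinct elements, labelled by $R$. A structure is a set together with a collection of places, called its \emph{edges}. Full symmetric groups give the setting of \cite{BS}, and trivial groups give directed relations. Tuples with repetitions can be handled by adding symbols of lower arity.

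Subsets are regarded as induced substructures, and $AB$ means $A\cup B$. Connectedness and components refer to the relation of lying on a common edge.

A \emph{palette} $P$ is a finite, possibly empty, set of further symbols. Each has a positive arity, a permutation group, and a finite nonempty set of values. A \emph{$P$-coloured} structure assigns a value to every place for every symbol of $P$. Its language has a predicate for each symbol and value. Embeddings preserve colours, but colours are not edges.
\end{nota}

\begin{defn}
If $A,Y$ are disjoint subsets of a structure $G$ and $Y$ is finite, let $\delta(Y/A)$ be $|Y|$ minus the total weight of the edges that lie in $AY$ and meet $Y$. Put $\delta(Y)=\delta(Y/\emptyset)$. Clearly
\[
\delta(YZ/A)=\delta(Y/A)+\delta(Z/AY)
\]
for disjoint $A,Y,Z$, and $\delta(Y/A)$ does not increase when $A$ grows. Hence for $A\subseteq C$,
\begin{equation}\label{split}
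\delta(Y/A)\ge\delta(Y\cap C/A)+\delta(Y-C/C).
\end{equation}
We call $A$ \emph{$m$-closed}, and write $A\le_mG$, if $\delta(Y/A)\ge0$ whenever $Y\subseteq G-A$ and $|Y|\le m$. We call $A$ \emph{closed}, or strong, and write $A\le G$, if this holds for all $m$. The structure $G$ is \emph{$m$-sparse} if $\emptyset\le_mG$. Let $\bK^P_\alpha$ be the class of finite $P$-coloured $A$ with $\emptyset\le A$. We omit $P$ when it is empty.

A set $Y$ is \emph{minimal over $A$} if $\delta(Y/A)<0$ and $\delta(Y'/A)\ge0$ for all $Y'\subsetneq Y$. A structure containing $A$ is \emph{anchored at $A$} if each of its components meets $A$.
\end{defn}

\begin{lemm}\label{closure}
\begin{enumerate}
\item If $A\le_mG$ and $B\subseteq G$, then $A\cap B\le_mB$. The relation $\le_m$ is transitive, and directed unions of $m$-closed sets are $m$-closed.
\item Every $A\subseteq G$ has a least $m$-closed superset $\cl^m_G(A)$. If $A\subseteq B\subseteq G$, then $\cl^m_B(A)\subseteq\cl^m_G(A)$, with equality when $B\le_mG$.
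\item There is $s=s(r,m)\ge m$ such that, if $G$ is $s$-sparse and $|A|\le r$, then $\cl^m_G(A)$ has at most $s$ elements and is anchored at $A$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) follows from monotonicity and (\ref{split}). By (\ref{split}), a set of size at most $m$ which is minimal over $A$ lies in every $m$-closed superset of $A$. So $\cl^m_G(A)$ is obtained by adjoining such sets for as long as possible. The rest of (ii) follows from (i).

The negative numbers of the form $v-\sum n_R\alpha_R$, with $v\le m$ and $v,n_R\in\mathbb N$, are all at most some $-\epsilon_m<0$. Thus $j=\lfloor r/\epsilon_m\rfloor+1$ adjunctions would give a set of size at most $s=r+jm$ with negative $\delta$. Finally, let $Y$ be minimal over a set $A'$, with $|Y|\le m$. If a component $Z$ of $A'Y$ missed $A'$, then $\delta(Y/A')=\delta(Z)+\delta(Y-Z/A')\ge0$. So each adjunction preserves anchoring.
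\end{proof}

\begin{defn}
Let $A\le B$ and let $f:A\to C$ be injective. To \emph{attach} $Y=B-A$ to $C$ along $f$ is to add to $C$ the points of $Y$, copies of the edges of $B$ that meet $Y$, and no other edges. Colours of places meeting $Y$ may be chosen at will. The result $D$ satisfies $C\le D$. If $f$ is an embedding and $fA\le_mC$, then the copy of $B$ is $m$-closed in $D$.

So $(\bK^P_\alpha,\le)$ has amalgamation. Fra\"\i ss\'e's construction gives its \emph{generic}: the unique countable structure in which $\emptyset$ is closed, every finite set lies in a finite closed set, and for finite closed $A$ every finite $B\ge A$ embeds over $A$ with closed image. Its theory is $T^P_\alpha$.
\end{defn}

\begin{defn}\label{semi}
A $P$-coloured structure $G$ is \emph{semigeneric} if it satisfies the following first order axioms, for all $m$ and all $A\le B$ in $\bK^P_\alpha$.
\begin{enumerate}
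\item $G$ is $m$-sparse.
\item Every embedding $f:A\to G$ with $fA\le_mG$ extends to an embedding $g:B\to G$ with $gB\le_mG$.
\end{enumerate}
\end{defn}

The generic is semigeneric: attach $B-A$ to a finite closed set containing $fA$, and embed the result over that set with closed image.

\begin{thm}\label{qe}
For each formula $\phi(\bar x)$ there is $m$ such that, in semigeneric structures, the truth of $\phi(\bar a)$ depends only on the isomorphism type of the coloured structure $(\cl^m(\bar a),\bar a)$. The axioms of Definition~\ref{semi} axiomatize $T^P_\alpha$. This theory is nearly model complete: every formula is equivalent to a Boolean combination of existential formulas.
\end{thm}

\begin{proof}
We induct on $\phi$. By Lemma~\ref{closure}(ii) we may always increase $m$, so only $\exists y\,\psi(\bar x,y)$ needs an argument. Let $m$ serve for $\psi$ and put $m'=s(|\bar x|+1,m)$. Let $G,G'$ be semigeneric, and let $f$ be an isomorphism from $C=\cl^{m'}_G(\bar a)$ to $C'=\cl^{m'}_{G'}(\bar a')$ with $f\bar a=\bar a'$.

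Given $b\in G$, put $B=\cl^m_G(\bar ab)$ and $A=B\cap C$. Then $A\le_{m'}B$ and $|B|\le m'$, so $A\le B$. Also $A\le_mC$, so $fA\le_mG'$. Extend $f|A$ to an embedding $g$ with $gB\le_mG'$. By Lemma~\ref{closure}(ii), $gB=\cl^m_{G'}(\bar a',gb)$. Thus $\psi(\bar a,b)$ implies $\psi(\bar a',gb)$, and symmetry completes the induction.

Since $\cl^m(\emptyset)=\emptyset$, the axioms are complete. Consider the finitely many types of $(D,\bar d)$ with $D\in\bK^P_\alpha$, $|\bar d|=|\bar x|$ and $D=\cl^m_D(\bar d)$. An embedding of such a $D$ taking $\bar d$ to $\bar a$ has its image in $\cl^m(\bar a)$. So $\cl^m(\bar a)$ is the largest $D$ that embeds in this way, and its type is described by a Boolean combination of existential formulas.
\end{proof}

\begin{thm}\label{simple}
$T^P_\alpha$ is simple. If every symbol of $L$ of arity at least $2$ has positive weight, then $T_\alpha$ is stable.
\end{thm}

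\begin{proof}
Work in a monster model $\mathfrak C$. By Theorem~\ref{qe}, isomorphisms between closed sets are elementary. Elementary submodels are closed, since $\cl^m(\bar a)$ is finite and definable over $\bar a$.

First, if $D\le\mathfrak C$ and $D\le D'$ are small, then $D'$ embeds over $D$ with closed image. By Lemma~\ref{closure}(i) it suffices to find an embedding taking finite $m$-closed sets to $m$-closed sets, for every $m$. Finitely many of these requirements involve only numbers up to some $m$ and points of some finite $F\le_mD'$. They are met by applying semigenericity to $F\cap D\le F$, because $F\cap D\le_m\mathfrak C$. Compactness gives the embedding.

Now let $B$ be a small model and $\bar a$ a finite tuple. The set $E=\bigcup_m\cl^m(B\bar a)$ is closed. Put $Y=E-B$. As $\delta(\cdot/B)\ge0$, the proof of Lemma~\ref{closure}(iii) shows that each $\cl^m(B\bar a)-B$ is finite. For the same reason, if $Z\subseteq Y$ is finite, only finitely many edges of positive weight lie in $BZ$ and meet $Z$. So $Y$ is countable, and there is a countable $B_0\subseteq B$ such that $B_0Y$ contains $\bar a$ and all edges of $E$ of positive weight that meet $Y$.

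In the situation of the second assertion, $\operatorname{tp}(\bar a/B)$ is determined by $B_0$ and the isomorphism type of $(B_0Y,\bar a)$ over $B_0$. So there are at most $|B|^{\aleph_0}$ types over $B$, which gives stability.

For simplicity it suffices to show that $\operatorname{tp}(\bar a/B)$ does not divide over $B_0$, since local character of dividing for types over models characterizes simple theories \cite[Section 7.2]{TZ}. Let $B_1=B,B_2,\dots$ be indiscernible over $B_0$, with corresponding maps $h_i:B\to B_i$, and let $D$ be a small closed set containing every $B_i$. By indiscernibility, $h_i^{-1}$ and $h_j^{-1}$ agree on $B_i\cap B_j$. We may therefore extend $D$ to a structure $D'$ on the disjoint union of $D$ and $Y$ so that each $h_i\cup\mathrm{id}_Y$ embeds $E$. Add no further edges, and choose the remaining colours arbitrarily. The edges of positive weight meeting $Y$ all lie in $B_0Y$, so $D\le D'$ and $B_iY\le D'$. Embed $D'$ over $D$ with closed image. The image of $\bar a$ realizes $h_i(\operatorname{tp}(\bar a/B))$ for every $i$.
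\end{proof}

A colour of arity at least $2$ with two or more values gives the independence property, since every finite edgeless coloured structure embeds in the generic. So in general simplicity cannot be improved to stability.

\section{Eliminating counting quantifiers}

In this section $G$ ranges over finite uncoloured structures and $q$ is a prime.

\begin{defn}
The formula $\Mod^i_dy\,\psi$ says that the number of $y$ satisfying $\psi$ is congruent to $i$ modulo $d$. Consider formulas built with these quantifiers and the first order operations. Such a formula is \emph{unmixed} if its moduli are prime powers and, whenever one counting quantifier is in the scope of another, their moduli are powers of the same prime.
\end{defn}

\begin{defn}
A \emph{pattern} is a finite structure $H$ with a tuple $\bar x$ of distinct elements, its roots. Let $I_G(H/\bar a)$ count the injections $H\to G$ that take $\bar x$ to $\bar a$ and edges to edges. Then
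\[
\chi_G(H/\bar a)=I_G(H/\bar a)/|\mathrm{Aut}(H/\bar x)|
\]
counts the copies of $H$ over $\bar a$, not necessarily induced. If there are no roots we write $\chi_G(H)$. A pattern with at least one root is a \emph{brick} if
\begin{enumerate}
\item $\bar x\le H$;
\item no edge lies within $\bar x$, and every root lies on an edge;
\item the non-roots cannot be split into two nonempty parts so that no edge meets both.
\end{enumerate}
Choose one brick from each isomorphism class of bricks with at most $k$ elements, allowing isomorphisms to permute the roots. The palette $P(k,N)$ has a symbol for each chosen $H$. Its values are $\Z/N\Z$, and its group consists of the permutations of the roots induced by automorphisms of $H$. The \emph{residue expansion} $G^{k,N}$ gives the place of $\bar a$ for $H$ the colour $\chi_G(H/\bar a)\bmod N$. Note that $P(1,N)$ is empty.

A \emph{residue formula} is a first order formula for some $P(k,N)$, evaluated in $G^{k,N}$. It is a \emph{$q$-residue formula} if $N$ is a power of $q$. A statement holds \emph{generically} if there are finitely many axioms of semigenericity, for palettes $P(k,N)$, such that it holds in every finite $G$ whose residue expansions satisfy them. In particular we may assume $G$ is $m$-sparse for any fixed $m$.
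\end{defn}

Residue formulas are closed under $\exists$. To handle counting we give a second description of them.

\begin{defn}
A \emph{local polynomial} is a function
\[
F(G,\bar a)=\sum_{\bar a\subseteq S\subseteq G}f(S,\bar a),
\]
where $f$ is rational valued, invariant under isomorphism, and zero unless $S$ is anchored at $\bar a$ and has size at most some constant. It is \emph{integral} if all its values are integers. By M\"obius inversion this holds exactly when $f$ is integer valued. We usually suppress $G$.

A \emph{$q$-local condition} is a Boolean combination of congruences $F(\bar x)\equiv i\pmod{q^u}$, with $F$ an integral local polynomial. An \emph{$M$-global condition} is a Boolean combination of congruences $\chi_G(H)\equiv i\pmod M$, with $H$ nonempty and connected.
\end{defn}

A union of sets anchored at $\bar a$ is anchored at $\bar a$, so the local polynomials form a $\mathbb Q$-algebra. It contains the indicators of quantifier free formulas. It also contains $I_G(H/\bar a')$ whenever $H$ is anchored at its roots and $\bar a'$ is a subtuple of $\bar a$. Products of one function of each of these two kinds span the algebra, because inclusion--exclusion expresses the number of induced embeddings of $H$ through the numbers $I_G(H'/\bar a')$, where $H'$ is $H$ with edges added.

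The next lemma uses a device familiar from circuit complexity; compare \cite{BT}.

\begin{lemm}\label{approx}
For each $q$-local condition $\pi$ and each $u$, some integral local polynomial is congruent modulo $q^u$ to the indicator of $\pi$.
\end{lemm}

\begin{proof}
Since $(1+T)^{q^t}=1+T^{q^t}$ over $\mathbb F_q$, the residue of $\binom y{q^t-1}$ modulo $q$ has period $q^t$ in $y\in\Z$. It is therefore $1$ if $y\equiv-1\pmod{q^t}$ and $0$ otherwise. So $\binom{F-i-1}{q^t-1}^{q^u}$ is congruent modulo $q^u$ to the indicator of $F\equiv i\pmod{q^t}$. Ring operations handle the connectives.
\end{proof}

\begin{lemm}\label{sum}
If $F(\bar x,y)$ is an integral local polynomial, there are integral local polynomials $F_j(\bar x)$ and connected structures $H_j$ such that
\[
\sum_{b\in G}F(\bar a,b)=F_0(\bar a)+\sum_{j=1}^tF_j(\bar a)\,\chi_G(H_j).
\]
\end{lemm}

\begin{proof}
The left side is $\sum_Sh(S,\bar a)$, where $h(S,\bar a)=\sum_{b\in S}f(S,\bar ab)$. This vanishes unless $S$ has bounded size and at most one component of $S$ misses $\bar a$. The anchored $S$ contribute an integral local polynomial. Every other contributing $S$ is uniquely the disjoint union, with no edges between the parts, of a set $S_0$ anchored at $\bar a$ and a nonempty connected set $S_1$.

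For arbitrary subsets $S_0,S_1$ of these two kinds, let $h(S_0,S_1)$ be the value of $h$ on their abstract disjoint union. The sum of $h(S_0,S_1)$ over all pairs is a finite sum of products of an integral local polynomial and the number of induced copies of a connected structure. By inclusion--exclusion the second factor is an integer combination of numbers $\chi_G(H)$ with $H$ connected. We have added those pairs which intersect, or whose union contains an edge meeting both. For these, $S_0S_1$ is anchored at $\bar a$. So their total is an integral local polynomial, which we subtract.
\end{proof}

\begin{lemm}\label{forward}
Every $q$-residue formula is generically equivalent to a $q$-local condition.
\end{lemm}

\begin{proof}
By Theorem~\ref{qe} and compactness, it suffices to treat the statement that the coloured structure $(\cl^m(\bar a),\bar a)$ is isomorphic to $(D,\bar d)$. Here $D\in\bK^P_\alpha$ and $D=\cl^m_D(\bar d)$, so $D$ is anchored at $\bar d$. Enumerate the $t$ elements of $D$ outside $\bar d$ as $\bar e$. Let $\pi(\bar a,\bar c)$ say that $\bar d\bar e\mapsto\bar a\bar c$ is an embedding of coloured structures with $m$-closed image. By Lemma~\ref{closure}(ii), our statement is $\exists\bar c\,\pi(\bar a,\bar c)$.

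The condition $\pi$ is generically $q$-local. For edges and colours this is clear. For $m$-closedness, count the sets $Y$ of size at most $m$ which are minimal over $\bar a\bar c$ and for which $\bar a\bar cY$ is anchored at $\bar a\bar c$. This count is an integral local polynomial. If $G$ is sufficiently sparse, Lemma~\ref{closure} and its proof show that the count is at most $2^{s(|D|,m)}$, and that it vanishes exactly when $\bar a\bar c\le_mG$. Its vanishing is thus a congruence modulo a large power of $q$.

Choose $q^u>t!$, and by Lemma~\ref{approx} take $F(\bar x,\bar z)$ generically congruent modulo $q^u$ to the indicator of $\pi$. Multiply $F$ by the indicator that $\bar d\bar e\mapsto\bar x\bar z$ embeds the uncoloured $D$. Then $f(S,\bar a\bar c)\ne0$ implies that $S$ is anchored at $\bar a$. Hence $\sum_{\bar c}F(\bar a,\bar c)$ is an integral local polynomial in $\bar a$. It is congruent to the number of witnesses $\bar c$, which is at most $t!$. So a witness exists just when this polynomial is nonzero modulo $q^u$.
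\end{proof}

\begin{lemm}\label{back}
Every $q$-local condition is generically equivalent to a $q$-residue formula.
\end{lemm}

\begin{proof}
We may clear denominators at the cost of raising the power of $q$. So it suffices to show that $I_G(H/\bar a)\bmod q^u$ is generically definable by $q$-residue formulas, for $H$ anchored at its roots $\bar x$ and $\bar a$ without repetitions. We induct on the number $v$ of non-roots, and then on the number of roots. Edges within $\bar x$ contribute a quantifier free factor and may be deleted. This settles $v=0$. Let $v>0$. The first two cases below are gluing identities of the kind used in \cite{KK}; all patterns occurring in them are anchored.

Suppose the non-roots split into nonempty $Y_1,Y_2$ with no edge meeting both. Then
\[
I_G(\bar xY_1/\bar a)\,I_G(\bar xY_2/\bar a)=I_G(H/\bar a)+\sum_{H'}I_G(H'/\bar a),
\]
with one $H'$ for each way of identifying points along a nonempty partial matching between $Y_1$ and $Y_2$. Every pattern here other than $H$ has fewer non-roots.

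Suppose a root $x$ lies on no edge, and let $\bar a'$ be $\bar a$ without the corresponding entry. Then
\[
I_G(H-x/\bar a')=I_G(H/\bar a)+\sum_yI_G(H_y/\bar a),
\]
where $H_y$ is $H-x$ with the non-root $y$ made a root in place of $x$. Again induction applies.

Suppose $\bar x\not\le H$. Choose $Y\subseteq H$ minimal over $\bar x$, and $y\in Y$. Put $C=\cl^v_G(\bar a)$. Every counted injection $g$ has $gY\subseteq C$. Otherwise $Y_0=Y\cap g^{-1}C$ is a proper subset of $Y$, and
\[
\delta_G(g(Y-Y_0)/C)\le\delta_H(Y-Y_0/\bar xY_0)<0,
\]
contrary to $C\le_vG$. Making $y$ an additional root, we get $I_G(H/\bar a)=\sum_cI_G(H/\bar ac)$, and generically at most $s(|\bar a|,v)$ terms are nonzero. The residue of each term is definable by induction. Hence so is the residue of this bounded sum.

In the remaining case $H$ is a brick, and $I_G(H/\bar a)\bmod q^u$ is a fixed multiple of a colour.
\end{proof}

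\begin{thm}\label{elim}
Let $\phi$ be an unmixed formula whose moduli divide $M$. Then $\phi$ is generically equivalent to a Boolean combination of residue formulas and $M$-global conditions. If all its moduli are powers of $q$, the residue formulas can be replaced by $q$-local conditions. If $\phi$ is a sentence, it is generically equivalent to an $M$-global condition.
\end{thm}

\begin{proof}
First let all moduli be powers of $q$. We show by induction that $\phi$ is generically a Boolean combination of $q$-residue formulas and $M$-global conditions. Global conditions have no free variables. So when a quantifier is applied to $\psi(\bar x,y)$, we may split into cases according to their truth values and assume that $\psi$ is a $q$-residue formula. This disposes of $\exists$.

Consider $\Mod^i_dy\,\psi$. By Lemmas~\ref{forward} and~\ref{approx}, the indicator of $\psi$ is generically congruent modulo $d$ to an integral local polynomial. By Lemma~\ref{sum}, the number of witnesses modulo $d$ is determined by the residues modulo $d$ of the $F_j(\bar a)$ and the $\chi_G(H_j)$. The former are defined by $q$-residue formulas, by Lemma~\ref{back}. The latter are given by $M$-global conditions, since $d\mid M$. This completes the induction, and Lemma~\ref{forward} gives the second assertion.

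A general unmixed formula is built by first order operations from formulas involving one prime each. Colours modulo $N$ are definable from colours modulo any multiple of $N$, so the same splitting into cases proves the first assertion. Finally, by Theorem~\ref{qe} and compactness, a residue sentence is generically true or generically false.
\end{proof}

\section{Random relations and their residues}

\begin{ctx}\label{context}
Let $G_n$ be the random structure on $[n]=\{1,\dots,n\}$ in which each place for $R$ is an edge, independently, with probability
\[
p_R(n)=n^{-\alpha_R+o(1)}.
\]
We assume $p_R(n)\le\theta$ for some constant $\theta<1$ and all large $n$; this is automatic when $\alpha_R>0$. We write a.a.s.\ for ``with probability tending to $1$''. For finite $A\subseteq B$ put
\[
\mu_n(B/A)=n^{|B-A|}\prod_Rp_R(n)^{e_R}=n^{\delta(B-A/A)+o(1)},
\]
where $e_R$ is the number of $R$-edges of $B$ meeting $B-A$. A \emph{weak extension} of an injection $f:A\to[n]$ is an injection $g:B\to[n]$ which extends $f$ and takes all these edges to edges.
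\end{ctx}

\begin{assn}[Growth Hypothesis]
For all finite $A\le B$ with $A\ne B$, $\mu_n(B/A)/\log n\to\infty$.
\end{assn}

This constrains only the pairs with $\delta(B-A/A)=0$. For every $\alpha$ it can be satisfied, for instance by taking $p_R=n^{-\alpha_R}\log^2n$ when $\alpha_R>0$ and $p_R=1/2$ otherwise. For first order properties of graphs, the effect of such logarithmic factors was studied by \L uczak and Spencer \cite{LS}.

\begin{defn}
The vector $\alpha$ is \emph{critical} if $\delta(Z)=0$ for some nonempty $Z\in\bK_\alpha$.
\end{defn}

\begin{lemm}\label{critical}
If $\alpha$ is not critical, the Growth Hypothesis holds. If $\alpha_R\le k_R-1$ for all $R$, then $\alpha$ is critical exactly when some sum $\sum n_R\alpha_R$ with $n_R\in\mathbb N$ is a positive integer.
\end{lemm}

\begin{proof}
Suppose $A\le B$, $Y=B-A\ne\emptyset$ and $\delta(Y/A)=0$. We show that $\alpha$ is critical. Write $A=\{a_1,\dots,a_r\}$, and let $Z$ consist of disjoint copies $Y_i$ of $Y$, for $i\in\Z/(2r+1)\Z$. For each $i$, copy the edges of $B$ meeting $Y$, using $Y_i$ for $Y$ and a point of $Y_{i+j}$ for $a_j$. An edge created for $i$ meets $Y_i$ and lies in $Y_i\cup\dots\cup Y_{i+r}$, so no edge is created twice. Thus $\delta(Z)=0$. If $S\subseteq Z$ and $S_i\subseteq Y$ corresponds to $S\cap Y_i$, then $\delta(S)\ge\sum_i\delta_B(S_i/A)\ge0$. So $Z\in\bK_\alpha$, and the first assertion follows.

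One direction of the second is trivial. For the other, let $\sum n_R\alpha_R=v$ be a positive integer, where only positive weights occur. Cut $(0,v)$ into open intervals, $n_R$ of them of length $\alpha_R$. Let $Y=[v]$. For an interval belonging to $R$, form an $R$-edge from those $j$ such that the interval meets $(j-1,j)$. There are at most $k_R$ of these; complete the edge with new points used nowhere else. An edge needing no new points comes from an interval containing an integer, so all the edges are distinct. Let $A$ be the set of new points. For $Y'\subseteq Y$, the edges in $AY'$ come from disjoint intervals of total length at most $|Y'|$. So $A\le AY$ and $\delta(Y/A)=0$, and the first paragraph applies.
\end{proof}

\begin{lemm}\label{janson}
Let $A\le B$ be finite, $Y=B-A\ne\emptyset$, and $\Phi=\min\{\mu_n(AY'/A):\emptyset\ne Y'\subseteq Y\}$. There is $c>0$ such that for large $n$, every injection $f:A\to[n]$ and every $W\subseteq[n]-fA$ with $|W|\ge n/3$,
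\[
\Pr(\text{no weak extension $g$ of $f$ has $gY\subseteq W$})\le e^{-c\Phi}.
\]
\end{lemm}

\begin{proof}
We may assume some edge meets $Y$. For an injection $g\supseteq f$ with $gY\subseteq W$, let $X_g$ indicate that $g$ is a weak extension. Janson's inequality \cite[Theorem 2.14]{JLR} bounds the probability by $\exp(-\lambda^2/2\Delta)$. Here $\lambda=\sum\E X_g$, and $\Delta=\sum\E X_gX_{g'}$ over ordered pairs, equal or not, that require a common edge. We have $\lambda=\Omega(\mu_n(B/A))$. For a pair occurring in $\Delta$, the set $Y'=\{y\in Y:g'y\in gY\}$ is nonempty, and the common edges lie in $g'(AY')$. So the pairs with a given $Y'$ contribute $O(\mu_n(B/A)^2/\mu_n(AY'/A))$.
\end{proof}

We assume the Growth Hypothesis from here through Theorem~\ref{axioms}. The next proof is a version of a standard deletion argument; compare \cite[Chapter 2]{JLR}.

\begin{lemm}\label{many}
Fix $A,B,Y$ as above and a constant $K$. A.a.s., for every injection $f:A\to[n]$ and every $U$ with $|U|\le K\log n$, there are at least $K\log n$ weak extensions $g$ whose sets $gY$ are pairwise disjoint and miss $U$.
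\end{lemm}

\begin{proof}
If this fails for $f$, then $U$ and a maximal such family give a set of at most $K'\log n$ points meeting $gY$ for every weak extension $g$, where $K'=K(1+|Y|)$. An independent uniformly random $W\subseteq[n]-fA$ misses that set with probability at least $2^{-K'\log n}$. By Lemma~\ref{janson}, failure for $f$ therefore has probability at most
\[
2^{K'\log n}\bigl(e^{-c\Phi}+\Pr(|W|<n/3)\bigr)=n^{-\omega(1)}.
\]
There are at most $n^{|A|}$ choices of $f$.
\end{proof}

\begin{nota}
Following \cite{DKR}, we generate $G_n$ in two rounds. First choose $G^+$ with probabilities $p_R/\theta$. Then toss independent coins $z_e\in\{0,1\}$ of mean $\theta$ for the edges $e$ of $G^+$, and keep $e$ when $z_e=1$. Lemma~\ref{many} holds also for $G^+$, since $G^+$ contains $G_n$. The expected number of copies in $G^+$ of a structure $Z$ is at most $n^{\delta(Z)+o(1)}$. So for each $m$, both $G^+$ and $G_n$ are a.a.s.\ $m$-sparse.

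Fix $k$ and $N$. A \emph{test} $(H,\bar a)$ is either a place $\bar a$ for a brick $H$ of $P(k,N)$, or an isomorphism type of a connected $H\in\bK_\alpha$ with at most $k$ points and at least one edge, with $\bar a$ empty. Its \emph{value} is $\chi_{G_n}(H/\bar a)\bmod N$. In either case every point of $H$ lies on an edge. Distinct tests with the same set of roots have no copy in common.
\end{nota}

The following lemma extends the equidistribution theorem of \cite{DKR} to logarithmically many rooted counts. As in \cite{KK,DKR}, it rests on the estimate of Babai, Nisan and Szegedy \cite{BNS} for generalized inner products.

\begin{lemm}\label{equi}
Fix $K$. A.a.s.\ $G^+$ has the following property. Let $|U|\le K\log n$, and take at most $K\log n$ distinct tests with roots in $U$. Conditionally on $G^+$ and on any outcome of the coins for the edges lying in $U$, the joint distribution of their values is within $n^{-K}$ of uniform in total variation.
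\end{lemm}

\begin{proof}
Let $K'\ge K$ be a large constant, and suppose $G^+$ satisfies Lemma~\ref{many} with $K'$ for all patterns occurring in tests. Let the tests be $(H_i,\bar a_i)$, for $i\le J$, with root sets $X_i$. For nonzero $c\in(\Z/N\Z)^J$ consider
\[
Q=\sum_ic_i\,\chi_{G_n}(H_i/\bar a_i).
\]
This is a polynomial in the coins, with one monomial for each copy of a test in $G^+$. Among the $j$ with $c_j\ne0$, choose one for which the number $d$ of edges of $H_j$ is largest and, subject to this, $|X_j|$ is smallest. Take $r\ge K'\log n$ copies of $H_j$ over $\bar a_j$ in $G^+$ whose sets of non-roots $Y_1,\dots,Y_r$ are disjoint and miss $U$. Their edge sets are disjoint, and none of their edges lies in $U$. Call their coins $z_{l,h}$, for $l\le r$ and $h\le d$, and condition on all other coins.

A monomial of degree $d$ in the remaining variables comes from a copy of some $H_i$ over $\bar a_i$, with $c_i\ne0$, which has exactly $d$ edges, all in the chosen copies. Every root is on an edge and belongs to $U$, so $X_i\subseteq X_j$. By the choice of $j$, $X_i=X_j$. The non-roots of this copy then lie in $\bigcup Y_l$. No edge of it meets two of the $Y_l$, so by connectedness they lie in a single $Y_l$. Having $d$ edges, it is the $l$th chosen copy, and $i=j$. Thus
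\[
Q=c_j\sum_{l\le r}\prod_{h\le d}z_{l,h}+Q',\qquad\deg Q'<d.
\]

Each monomial of $Q'$ omits one of the $d$ blocks $(z_{l,h})_{l\le r}$. Applying Cauchy--Schwarz once for each block therefore eliminates $Q'$. With $\zeta=e^{2\pi\sqrt{-1}/N}$ and $z'$ an independent copy of $z$, we obtain
\[
|\E\zeta^Q|^{2^d}\le\prod_{l\le r}\E\,\zeta^{c_j\prod_h(z_{l,h}-z'_{l,h})}
=\bigl(1-\rho+\rho\cos(2\pi c_j/N)\bigr)^r,
\]
where $\rho=(2\theta(1-\theta))^d$. So $|\E\zeta^Q|\le n^{-\beta K'}$, where $\beta>0$ depends only on $L,k,N,\theta$. The bound persists when we average over the conditioned coins not lying in $U$. By Fourier inversion, the distance from uniform is at most $N^Jn^{-\beta K'}$. This is at most $n^{-K}$ for large $K'$.
\end{proof}

In \cite{BS} unwanted extensions are excluded by comparing upper and lower bounds on extension counts. Here the second round removes them and also supplies the colours.

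\begin{thm}\label{axioms}
Each axiom of semigenericity for $P(k,N)$ holds a.a.s.\ in $G_n^{k,N}$.
\end{thm}

\begin{proof}
Sparsity has been noted. Fix $m$ and coloured $A\le B$ with $Y=B-A\ne\emptyset$. Fix a $G^+$ which is $s(|B|,m)$-sparse and satisfies Lemmas~\ref{many} and~\ref{equi} for a constant $K$ to be chosen. Fix any injection $f:A\to[n]$.

Take at least $K\log n$ weak extensions $g_i$ of $f$ in $G^+$ with the $g_iY$ disjoint. Let $C_i=\cl^m_{G^+}(g_iB)$, and let $D_i$ be the set of edges of $G^+$ that lie in $C_i$ and meet $g_iY$. Both $|C_i|$ and $|D_i|$ are bounded by a constant $b$ independent of $K$. An edge belongs to at most $t=\max k_R$ of the sets $D_i$. So we can select at least $K\log n/(bt+1)$ indices whose $D_i$ are pairwise disjoint.

Let $J$ be the number of places for colours in $B$ that meet $Y$, and put
\[
\eta=\min(\theta,1-\theta)^bN^{-J},\qquad w=\lceil\eta^{-1}(|A|+1)\log n\rceil.
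\]
For large $K$ we may keep exactly $w$ of the selected indices. Let $U$ be the union of their $C_i$. We take $K$ so large that also $|U|,Jw\le K\log n$ and $K\ge|A|+1$.

Let $\mathcal E_i$ be the event that the surviving edges of $D_i$ are exactly the $g_i$-images of the edges of $B$ meeting $Y$. These events are independent, depend only on coins for edges in $U$, and have probability at least $\min(\theta,1-\theta)^b$. Let $\mathcal F_i$ be the event that $g_i$ preserves the colours of the $J$ places meeting $Y$. The $Jw$ tests involved are distinct. By Lemma~\ref{equi}, the probability that no $\mathcal E_i\cap\mathcal F_i$ occurs is at most
\[
(1-\eta)^w+n^{-K}\le2n^{-|A|-1}.
\]
Thus a.a.s.\ every $f$ has an index $i$ for which both events occur.

Suppose now that $f$ embeds $A$ in $G_n^{k,N}$ with $m$-closed image, and take such an $i$. Then $g_i$ is an embedding of coloured structures. Let $Z$ be disjoint from $g_iB$, with $|Z|\le m$. By $\mathcal E_i$, no edge of $G_n$ within $C_i$ meets both $Z$ and $g_iY$. So (\ref{split}) gives
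\[
\delta_{G_n}(Z/g_iB)\ge\delta_{G_n}(Z\cap C_i/fA)+\delta_{G^+}(Z-C_i/C_i)\ge0.
\]
Hence $g_iB\le_mG_n$.
\end{proof}

We now drop the Growth Hypothesis and prove two converses.

\begin{lemm}\label{fail}
Suppose $p_R=\gamma_Rn^{-\alpha_R}$ with constants $\gamma_R>0$. If $\alpha$ is critical, the first order $0$-$1$ law fails.
\end{lemm}

\begin{proof}
Let $Z\in\bK_\alpha$ be nonempty with $\delta(Z)=0$, and consider the sentence saying $\chi_{G_n}(Z)>0$. In Lemma~\ref{janson} for $\emptyset\le Z$, the quantity $\Phi$ is bounded away from $0$. Hence so is the probability of the sentence. On the other hand, each of the at most $n^{|Z|}$ injections of $Z$ takes edges to edges with probability $O(n^{-|Z|})$. Decreasing events are positively correlated, by Harris's inequality. So the negation has probability at least $(1-O(n^{-|Z|}))^{n^{|Z|}}$, which is also bounded away from $0$.
\end{proof}

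\begin{lemm}\label{necessary}
Suppose $\alpha_R<k_R-1$ for some $R$. If for every $k$ each sentence of $T^{P(k,2)}_\alpha$ holds a.a.s.\ in $G_n^{k,2}$, then the Growth Hypothesis holds.
\end{lemm}

\begin{proof}
Take a path of $\ell\ge2$ edges of type $R$, in which consecutive edges share one point and other pairs are disjoint. Root it at a point of degree one in each end edge. Any $j<\ell$ of its edges cover at least $j(k_R-1)$ non-roots, and all $\ell$ cover $\ell(k_R-1)-1$. So for large $\ell$ it is a brick. Let $c(x,y)$ be its colour modulo $2$.

Let $A\le B$ be finite and $y\in B-A$. Let $\sigma_t$ be the following sentence: for every injection $f$ of $A$, all distinct $x_1,\dots,x_t$ outside $fA$, and all $\epsilon\in\{0,1\}^t$, some weak extension $g$ has $gy\ne x_i$ and $c(x_i,gy)=\epsilon_i$ for all $i$. The generic satisfies $\sigma_t$, as we see by attaching $B-A$, suitably coloured, to a finite closed set containing $fA$ and the $x_i$. So each $\sigma_t$ holds a.a.s.

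Fix $f$ and $x_1,\dots,x_t$ in $[n]$, and let $S$ be the set of points $gy$ for weak extensions $g$ of $f$. The colours $c(x_i,\cdot)$ divide $S-\{x_1,\dots,x_t\}$ into $2^t$ classes. Let $S'$ be a smallest one. If $\sigma_{t+2}$ holds, the points $x$ outside $fA\cup\{x_1,\dots,x_t\}\cup S'$ give distinct functions $c(x,\cdot)$ on $S'$. Thus $2^{|S'|}\ge n-|A|-t-|S'|$, and a.a.s.\ $|S|\ge2^t|S'|\ge2^{t-1}\log_2n$. Since $\E|S|\le\mu_n(B/A)$ and $t$ is arbitrary, $\mu_n(B/A)/\log n\to\infty$.
\end{proof}

We can now state the result in full. The almost sure theory of a sequence of random structures is the set of first order sentences that hold a.a.s.

\begin{thm}\label{main}
Let $G_n$ be as in Context~\ref{context}. Under the Growth Hypothesis the following hold.
\begin{enumerate}
\item For all $k$ and $N$, the almost sure theory of $G_n^{k,N}$ is $T^{P(k,N)}_\alpha$. It is complete, simple and nearly model complete; it has the finite model property and is not finitely axiomatizable. In particular the almost sure theory of $G_n$ is $T_\alpha$, which is stable if all symbols of arity at least $2$ have positive weight.
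\item Every unmixed formula whose moduli divide $M$ is a.a.s.\ equivalent, on all tuples simultaneously, to a Boolean combination of existential residue formulas and $M$-global conditions. If $M$ is a power of the prime $q$, it is a.a.s.\ equivalent to a Boolean combination of $q$-local and $M$-global conditions.
\item For every unmixed sentence $\phi$ whose moduli divide $M$, there are integers $t,a_0,\dots,a_{M-1}$, depending on the probabilities only through $\alpha$, such that
\[
\lim_{\substack{n\to\infty\\ n\equiv i\ (\mathrm{mod}\ M)}}\Pr(G_n\models\phi)=\frac{a_i}{M^t}\qquad(0\le i<M).
\]
\end{enumerate}
If some $\alpha_R<k_R-1$, the Growth Hypothesis is also necessary for \textup{(i)}.

If $p_R=\gamma_Rn^{-\alpha_R}$ with constants $\gamma_R>0$, then the following are equivalent: $\alpha$ is not critical; the Growth Hypothesis holds; the almost sure theory of $G_n$ is $T_\alpha$; $G_n$ obeys the first order $0$-$1$ law.
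\end{thm}

\begin{proof}
The identification in (i) follows from Theorems~\ref{qe} and~\ref{axioms}. Near model completeness, simplicity and stability come from Theorems~\ref{qe} and~\ref{simple}. Each sentence of the theory holds in some $G_n^{k,N}$, while the generic is infinite. This gives the finite model property and rules out a finite axiomatization. Part (ii) follows from Theorems~\ref{qe}, \ref{elim} and~\ref{axioms}.

For (iii), the same theorems show that $\phi$ is a.a.s.\ equivalent to a condition on the residues modulo $M$ of finitely many $\chi_{G_n}(H)$, with $H$ connected. This condition depends only on $\phi$ and $\alpha$. If $H\notin\bK_\alpha$, the count is a.a.s.\ $0$. If $H$ has no edge, it is a single point and the count is $n$. The remaining $t$ counts are asymptotically uniform on $(\Z/M\Z)^t$, by Lemma~\ref{equi} with $U=\emptyset$.

Necessity is Lemma~\ref{necessary}. The final equivalences follow from Lemma~\ref{critical}, part (i), the completeness of $T_\alpha$, and Lemma~\ref{fail}.
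\end{proof}

\begin{rem}
Exponents satisfying the hypothesis of \cite{BS} are not critical, so the main theorem of that paper is contained in the case $k=1$ of (i). By Lemma~\ref{critical}, only linear relations with nonnegative coefficients can matter. For example, any number of relations may share one irrational exponent.

For graphs with $\alpha=0$ and $M$ prime, (iii) is the modular convergence law of \cite{KK}. For graphs with $\alpha$ irrational it is the sparse law asked for in \cite{KK,DKR}. The limits need not be $0$ or $1$: for irrational $\alpha\in(0,1)$, the statement that the number of edges is even is expressible with modulus $4$ and has limit $1/2$.

Two questions are not settled here. We do not determine which critical exponents admit a convergence law when $p_R=\gamma_Rn^{-\alpha_R}$. Nor do we treat a count modulo $3$ of a condition defined by counting modulo $2$. Theorem~\ref{axioms} holds for every modulus, but Lemma~\ref{approx} requires a single prime. As far as we know, the law for such sentences is open even for $G(n,1/2)$.
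\end{rem}

\end{document}
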